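\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\scP}{{\mathscr P}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\CK}{\mathit{CK}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{A short proof of the $K$-theoretic Pfaffian formula\\
for odd orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Pfaffian formula of Hudson, Ikeda, Matsumura and Naruse for degeneracy loci in odd maximal orthogonal Grassmann bundles from pushforwards along $\PP^1$-fibrations and elementary row operations.
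\end{abstract}

\section{Introduction}

This note concerns the main theorem of Hudson, Ikeda, Matsumura and Naruse in \cite{HIMN}. That theorem expresses as a Pfaffian the connective $K$-theory class of any Schubert locus in the maximal isotropic Grassmann bundle of an orthogonal bundle of odd rank. We prove it again, in the same generality, as Theorem \ref{main}.

The proofs in \cite{HIMN,HIMN2} follow Kazarian \cite{Kaz}. Each locus is resolved inside a tower of projective bundles, and the class of the resolution is found from a non-reduced intersection in a quadric bundle. This class is pushed down the tower with Laurent series in many variables, and Schur's identity turns the result into a Pfaffian. Anderson \cite{And} streamlined the argument with raising operators and extended it to vexillary loci, keeping the same main steps. There are also treatments of the associated symmetric functions by generating series \cite{NN} and by neutral fermions \cite{BIIY}. Their link with Schubert classes is the theorem of Ikeda and Naruse \cite{IN}.

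We start instead from the observation that the formula is trivial when the reference flag is transverse to the tautological bundle: for a nonempty partition both sides vanish. We then move the flag, one member at a time. Each member moves in a $\PP^1$, so it is enough to see that both sides have the same behaviour under pushforward along these lines (Lemma \ref{unique}). A given member affects only one row and column of the Pfaffian, which makes this easy to check (Lemma \ref{pfrec}). We need no resolution of the individual loci, no non-reduced schemes, no Gysin formula in relative dimension above one, and no series in more than two variables. Schur's identity is not used either. The denominator $2+\beta t$, peculiar to the orthogonal case, comes from the Euler characteristic of a conic. Apart from the foundations of connective $K$-theory, we quote two classical facts. One is that Schubert varieties have rational singularities, which the proofs in \cite{And,HIMN,HIMN2} also use. The other is that the Bott--Samelson map onto the whole flag variety is birational.

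The closest earlier argument is that of Ikeda and Matsumura \cite{IM}. They identified sums of Pfaffians with double Schubert polynomials of type $C$, in cohomology, by divided differences and a uniqueness lemma. In $K$-theory, Ikeda and Naruse \cite{IN} combined such a recursion with torus localization, for functions defined by symmetrization. The recursion goes back to Demazure \cite{Dem} and Kostant--Kumar \cite{KK}; see \cite{Hud} for connective $K$-theory. Injectivity of the Bott--Samelson pullback in oriented cohomology theories appears in \cite{CPZ}. What we add is the direct verification of the recursion for the $K$-theoretic Pfaffian, carried out on the bundle itself, with no symmetric functions or equivariant theory.

\section{Preliminaries on connective $K$-theory}

All varieties are complex and quasiprojective. Connective $K$-theory $\CK^*$ is the oriented cohomology theory obtained from algebraic cobordism by imposing the formal group law
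\[
u\oplus v=u+v+\beta uv,\qquad \deg\beta=-1,
\]
whose inverse is $\bar u=-u/(1+\beta u)$. We use the general properties of such theories \cite{LM}: the projection formula, base change, the projective bundle theorem, and invariance under affine bundles (torsors under vector bundles). The Chern polynomial of a virtual bundle $V$ is written $c(V;u)=\sum_k c_k(V)u^k$. It is a polynomial because $\CK^k(Y)=0$ for $k>\dim Y$.

We also use the comparison with $K$-theory due to Dai and Levine \cite{DL}. For $Y$ smooth, setting $\beta=-1$ gives a map $\CK^k(Y)\to K(Y)$ which commutes with pushforwards, sends $c_1(L)$ to $1-[L^\vee]$, and is bijective for $k\le0$. For any variety $W$, the homology group $\CK_{\dim W}(W)$ is the Grothendieck group of coherent sheaves, and the fundamental class $[W]$ corresponds to $\calO_W$. Hence fundamental classes are preserved by projective birational pushforward between varieties with rational singularities. They are also preserved by pullback along local complete intersection morphisms.

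By a \emph{$\PP^1$-fibration} we mean a smooth projective morphism of smooth varieties whose fibres are isomorphic to $\PP^1$.

\begin{lem}\label{P1}
Let $p$ be a $\PP^1$-fibration with relative tangent bundle $T$, and let $L$ be any line bundle of degree one on the fibres. Then
\[
p_*1=-\beta,\qquad p_*c_1(L)=1,\qquad p_*c_1(T)=2.
\]
\end{lem}
\begin{proof}
These classes have degree at most $0$, so we may compute in $K$-theory. There $p_*[\calO]=1$ and $p_*[L^\vee]=0$, while $p_*[T^\vee]=-1$ by Serre duality.
\end{proof}

\emph{From now on $2$ is inverted: $\CK^*$ stands for $\CK^*\otimes\ZZ[1/2]$.}

\section{Odd orthogonal Grassmann bundles}

We first characterize the classes of the degeneracy loci by a recursion and an initial condition. We then check both for the Pfaffians.

\subsection{Degeneracy loci}

Let $E$ be a vector bundle of rank $2n+1$ on a smooth variety $X$, with a non-degenerate symmetric form $E\otimes E\to\calO$. Write $\OG(E)$ for the bundle of isotropic $n$-planes and $U$ for its tautological subbundle. An \emph{isotropic flag} is a chain of isotropic subbundles
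\[
0=F^{n+1}\subset F^n\subset\dots\subset F^1,\qquad \rk F^\ell=n+1-\ell .
\]
Let $\SP(n)$ be the set of sequences $\lambda=(\lambda_1>\dots>\lambda_r)$ in $\{1,\dots,n\}$, with $r\ge0$. We write $\ell\in\lambda$ if $\ell$ is one of these $r$ parts; in particular $0\notin\lambda$. Given an isotropic flag on $X$, the locus $X_\lambda\subset\OG(E)$ is defined by
\begin{equation}\label{cond}
\dim(U\cap F^{\lambda_i})\ge i\qquad(1\le i\le r).
\end{equation}

Two remarks apply to any maximal isotropic subbundle $F$. First, every isotropic vector of $F^\perp$ lies in $F$. Second, the square of the line bundle $F^\perp/F$ is trivial, so its first Chern class $x$ satisfies $x(2+\beta x)=0$. The second factor is a unit, whence
\begin{equation}\label{middle}
c_1(F^\perp/F)=0.
\end{equation}

In order to move the flag, let $\Fl(E)\to X$ be the bundle of all isotropic flags, and put
\[
Z=\Fl(E)\times_X\OG(E).
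\]
On $Z$ the symbol $F^\bullet$ denotes the tautological flag, and \eqref{cond} defines a subvariety $\Omega_\lambda\subset Z$. It is a locally trivial family of Schubert varieties over $\Fl(E)$, so it has rational singularities \cite[\S3.4]{BK}. At its general point, $\dim(U\cap F^\ell)$ is the number of parts of $\lambda$ that are at least $\ell$. A flag on $X$ gives a section $\OG(E)\to Z$. As $\Omega_\lambda$ is flat over $\Fl(E)$, this section pulls $[\Omega_\lambda]$ back to $[X_\lambda]$. It therefore suffices to compute $[\Omega_\lambda]$.

For $1\le\ell\le n$, forgetting $F^\ell$ defines a $\PP^1$-fibration $p_\ell:Z\to Z_\ell$. Its fibre is $\PP(F^{\ell-1}/F^{\ell+1})$ if $\ell\ge2$, and the conic of isotropic lines in $(F^2)^\perp/F^2$ if $\ell=1$. Set $\pi_\ell=p_\ell^*p_{\ell*}$. This operator is linear over the classes pulled back from $Z_\ell$, and by Lemma \ref{P1} it multiplies each such class by $-\beta$. For a family $(\xi_\lambda)_{\lambda\in\SP(n)}$ in $\CK^*(Z)$, consider the recursion
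\begin{equation}\label{rec}
\pi_\ell\,\xi_\lambda=
\begin{cases}
\xi_\mu&\text{if $\ell\in\lambda$ and $\ell-1\notin\lambda$},\\
-\beta\,\xi_\lambda&\text{otherwise}.
\end{cases}
\end{equation}
Here $\mu$ is obtained from $\lambda$ by lowering the part $\ell$ to $\ell-1$, or deleting it if $\ell=1$.

\begin{lem}\label{georec}
The classes $[\Omega_\lambda]$ satisfy \eqref{rec}.
\end{lem}
\begin{proof}
If $\ell\notin\lambda$, there is no condition on $F^\ell$. If $\ell,\ell-1\in\lambda$, the condition on $F^\ell$ follows from the one on $F^{\ell-1}$. In both cases $[\Omega_\lambda]$ is pulled back from $Z_\ell$.

In the remaining case let $\ell=\lambda_k$. Since $\ell\notin\mu$, we have $\Omega_\lambda\subset\Omega_\mu=p_\ell^{-1}(W)$ for a variety $W$ with rational singularities. Put $G=F^{\ell-1}$ if $\ell\ge2$ and $G=(F^2)^\perp$ if $\ell=1$. At a general point of $W$ we have $\dim(U\cap F^{\ell+1})=k-1$ and $\dim(U\cap G)=k$. For $\ell=1$ the second equality follows from the first, since
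\[
\dim(U\cap (F^2)^\perp)=1+\dim(U^\perp\cap F^2)=1+\dim(U\cap F^2).
\]
Exactly one point of $\Omega_\lambda$ lies over such a point, namely $F^\ell=F^{\ell+1}+(U\cap G)$. Thus $\Omega_\lambda\to W$ is birational, and $\pi_\ell[\Omega_\lambda]=p_\ell^*[W]=[\Omega_\mu]$.
\end{proof}

\subsection{Reduction to a transverse flag}

Let $Z^\circ\subset Z$ be the open set where $F^1\cap U=0$. Equivalently, it is the set where $F^1\to E/U^\perp=U^\vee$ is an isomorphism.

\begin{lem}\label{unique}
A family $(\xi_\lambda)$ that satisfies \eqref{rec} and restricts to zero on $Z^\circ$ is zero.
\end{lem}
\begin{proof}
Call a morphism $\phi:Y\to Z$ from a smooth variety \emph{good} if $\phi^*\xi_\lambda=0$ for all $\lambda$. We claim that the second projection $\phi':Y\times_{Z_\ell}Z\to Z$ is then good as well. The first projection $q$ is a $\PP^1$-fibration with the section $\sigma=(\mathrm{id},\phi)$, so it is a projective bundle. Thus $\phi'^*\xi_\lambda=q^*a+\eta\, q^*b$, where $\eta=c_1(\calO(\sigma(Y)))$. Applying $\sigma^*$ and $q_*$ gives
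\[
a+b\,\sigma^*\eta=\phi^*\xi_\lambda=0,\qquad
-\beta a+b=\phi^*\pi_\ell\xi_\lambda=0.
\]
Since $1+\beta\sigma^*\eta$ is a unit, $a=b=0$, as claimed.

Start with the inclusion of $Z^\circ$, and apply the claim for $\ell=\ell_1,\dots,\ell_N$, a reduced word for the longest element of the Weyl group. The resulting variety $Y$ parametrizes a subspace $U$ and flags $F_0^\bullet,\dots,F_N^\bullet$, where $F_0^1\cap U=0$ and $F_k^\bullet$ differs from $F_{k-1}^\bullet$ at most in the member indexed by $\ell_k$. The good morphism $Y\to Z$ factors as
\[
Y\xrightarrow{\ \theta\ }Z^\circ\times_{\OG(E)}Z\xrightarrow{\ \rho\ }Z,
\]
where $\theta$ forgets the intermediate flags and $\rho$ forgets $F_0^\bullet$. It remains to see that $\theta^*$ and $\rho^*$ are injective.

Over each point of $Z^\circ$, the map $\theta$ is the Bott--Samelson map onto the flag variety, so it is projective and birational \cite[\S2.2]{BK}. Hence $\theta_*1=1$ and $\theta_*\theta^*=\mathrm{id}$. As for $\rho$, choosing $F_0^1$ means lifting $E/U^\perp$ first to $E/U$ and then isotropically to $E$. These choices form torsors under $\Hom(U^\vee,U^\perp/U)$ and $\bigwedge^2U$. So $\rho$ is composed of two affine bundles and the bundle of complete flags in $F_0^1$, each of which has injective pullback.
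\end{proof}

\subsection{The classes $\scP_k^{(\ell)}$}

The following definition makes sense both on $\OG(E)$ and on $Z$, compatibly with pullback along the section.

\begin{defn}[\cite{HIMN}]
For $1\le\ell\le n$, put $V_\ell=(U^\perp-E/F^\ell)^\vee$ and
\[
\sum_{k\in\ZZ}\scP_k^{(\ell)}u^k
=\frac{1}{(2+\beta u^{-1})(1+\beta u^{-1})}\cdot\frac{c(V_\ell;\beta)}{c(V_\ell;-u)},
\]
where the first factor is expanded in powers of $u^{-1}$. Put $\scP_k^{(0)}=(-\beta)^{-k}$ for $k\le0$ and $\scP_k^{(0)}=0$ for $k>0$.
\end{defn}

Let $R=\CK^*(Z)$. We work in the ring $R((t))$ of Laurent series, write $\Res$ for the coefficient of $t^{-1}$, and set
\[
y=1+\beta t,\qquad \omega_\ell=\sum_k\scP_k^{(\ell)}t^{\ell-1-k},
\qquad\text{so that}\quad \Res(t^a\omega_\ell)=\scP^{(\ell)}_{\ell+a}.
\]
For a virtual bundle $V$ let $e(V)=t^{\rk V}c(V;t^{-1}+\beta)$. This is multiplicative in $V$, and equals $\prod_j(t\oplus v_j)$ for a bundle with Chern roots $v_j$. The identity $(1+\beta v)/(1-uv)=1/(1+(u+\beta)\bar v)$ shows that $c(V;\beta)/c(V;-u)=c(-V^\vee;u+\beta)$. Since $-V_\ell^\vee=U^\vee-F^\ell$, we obtain
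\begin{equation}\label{omega}
\omega_\ell=\frac{e(U^\vee-F^\ell)}{(2+\beta t)\,y}\quad(\ell\ge1),
\qquad \omega_0=\frac1{ty}.
\end{equation}
Call a series $h$ \emph{neutral} if $h-\omega_0\in t^{-2}R[t^{-1}]$. We let $\pi_\ell$ act on series coefficientwise.

\begin{lem}\label{onerow}
\textup{(a)} For $\ell\ge2$ we have $\pi_\ell\omega_\ell=\omega_{\ell-1}$.

\textup{(b)} The series $\pi_1\omega_1$ is neutral.

\textup{(c)} For $\ell\ge1$ we have $\omega_\ell(t)\,\omega_\ell(\bar t)\in R[[t]]$.
\end{lem}
\begin{proof}
(a) With $x=c_1(F^{\ell-1}/F^\ell)$, we have
\begin{equation}\label{step}
\omega_\ell=(t\oplus x)\,\omega_{\ell-1}=(t+xy)\,\omega_{\ell-1}.
\end{equation}
The series $\omega_{\ell-1}$ comes from $Z_\ell$, and $\pi_\ell(t+xy)=-\beta t+y=1$ by Lemma \ref{P1}.

(b) The relative tangent bundle of $p_1$ is $T=\Hom(F^1/F^2,(F^1)^\perp/F^1)$. The bundle $(F^2)^\perp/F^1$ is an extension of $(F^1/F^2)^\vee$ by $(F^1)^\perp/F^1$, so by \eqref{middle} its Chern roots are $x=c_1(T)$ and $0$. The virtual bundle $V=U^\vee-(F^2)^\perp$ has rank $-2$ and comes from $Z_1$, and
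\[
\omega_1=\frac{t\,e(V)}{y}\cdot\frac{t+xy}{2+\beta t}.
\]
This time Lemma \ref{P1} gives $\pi_1(t+xy)=-\beta t+2y=2+\beta t$. Hence
\[
\pi_1\omega_1=\frac{t\,e(V)}{y}=\omega_0+t^{-2}\sum_{k\ge1}c_k(V)(t^{-1}+\beta)^{k-1}.
\]

(c) Now let $V=U^\vee-F^1$, of rank $0$. By \eqref{omega}, $\omega_\ell\in e(V)R[[t]]$. From $\bar t\oplus v=-y^{-1}(1+\beta v)(t\oplus\bar v)$ we see that the substitution $t\mapsto\bar t$ takes $e(V)$ to $c(V;\beta)\,e(V^\vee)$. Finally $V+V^\vee=(F^1)^\perp/F^1-U^\perp/U$, so $e(V)e(V^\vee)=1$ by \eqref{middle}.
\end{proof}

\subsection{Computing with the Pfaffians}

Consider the series
\[
\kappa(s,t)=\frac{t-s}{s\oplus t}=\frac{1-st^{-1}}{1+s(t^{-1}+\beta)}\in\ZZ[\beta,t^{-1}][[s]].
\]
For $f,g\in R((t))$, let $\lan f,g\ran$ be the coefficient of $s^{-1}t^{-1}$ in the element $f(s)g(t)\kappa(s,t)$ of $R((t))((s))$. This pairing is $R$-bilinear, and it vanishes if $f\in R[[t]]$. We abbreviate $\eps_k(f)=\Res(y^kf)$. Part (c) below is a form of the usual anticommutation relation for neutral fermions (\textit{cf.} \cite[\S3]{BIIY}).

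\begin{lem}\label{pairing}
\textup{(a)} $\lan yf,yg\ran=\lan f,g\ran+\eps_0(f)\eps_1(g)-\eps_1(f)\eps_0(g)$.

\textup{(b)} If $h$ is neutral, then $\eps_0(h)=1$ and $\lan f,h\ran=\eps_1(f)$.

\textup{(c)} If $f(t)f(\bar t)\in R[[t]]$, then $\lan f,f\ran=0$.
\end{lem}
\begin{proof}
(a) Since $y(s)y(t)-1=\beta(s\oplus t)$, we have $(y(s)y(t)-1)\kappa=y(t)-y(s)$.

(b) For $b\ge0$ we have $\Res(t^{-b}h)=\Res(t^{-b}\omega_0)=(-\beta)^b$. The residue in $t$ of $h(t)\kappa(s,t)$ is therefore found by putting $t^{-1}=-\beta$ in $\kappa$, which gives $y(s)$.

(c) As $s\oplus t=y(s)(t-\bar s)$, we can write
\[
f(s)f(t)\,\frac{t-s}{s\oplus t}=\frac{H(s,t)}{t-\bar s},
\qquad H(s,t)=\frac{f(s)f(t)(t-s)}{y(s)}=\sum_kH_k(s)t^k .
\]
When this fraction is expanded in $R((t))((s))$, its coefficient of $s^{-1}t^{-1}$ is $\lan f,f\ran$. The fraction is antisymmetric in $s$ and $t$, so in $R((s))((t))$ that coefficient is $-\lan f,f\ran$. The two expansions of $1/(t-\bar s)$ are $\sum_{k\ge0}\bar s^kt^{-k-1}$ and $-\sum_{k<0}\bar s^kt^{-k-1}$. Subtracting, we get
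\[
2\lan f,f\ran=\Res_s\sum_kH_k(s)\bar s^k=\Res_sH(s,\bar s).
\]
This is zero because $H(s,\bar s)$ is a power series.
\end{proof}

For $g_1,\dots,g_{2m}\in R((t))$, define
\begin{equation}\label{Phi}
\Phi(g_1,\dots,g_{2m})=\Pf\big(\lan f_i,f_j\ran\big)_{1\le i<j\le2m},
\qquad f_i=y^{i-2m}g_i .
\end{equation}
We list only the entries above the diagonal of a skew-symmetric matrix, and the empty Pfaffian is $1$. For $\lambda\in\SP(n)$ with $r$ parts, let $m=\lceil r/2\rceil$, put $\lambda_{2m}=0$ if $r$ is odd, and set
\[
\Phi_\lambda=\Phi(\omega_{\lambda_1},\dots,\omega_{\lambda_{2m}}).
\]
Recall that a Pfaffian is unchanged when a multiple of one row is added to another and the same is done to the columns.

\begin{lem}\label{pfrec}
The classes $\Phi_\lambda$ satisfy \eqref{rec}.
\end{lem}
\begin{proof}
Let $f_i=y^{i-2m}\omega_{\lambda_i}$. If $\ell\notin\lambda$, then every $f_i$ comes from $Z_\ell$, and so does $\Phi_\lambda$. Assume from now on that $\ell=\lambda_k$. Then every $f_i$ other than $f_k$ comes from $Z_\ell$.

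Suppose that $\ell-1\in\lambda$. By \eqref{step}, the series $f_k-xf_{k+1}=y^{k-2m}t\,\omega_{\ell-1}$ comes from $Z_\ell$. Subtract $x$ times row and column $k+1$ from row and column $k$. This replaces $f_k$ by $f_k-xf_{k+1}$ in every entry. For the entry $(k,k+1)$ we use here that $\lan f_{k+1},f_{k+1}\ran=0$, by Lemmas \ref{onerow}(c) and \ref{pairing}(c). So $\Phi_\lambda$ again comes from $Z_\ell$.

Suppose that $\ell-1\notin\lambda$. Each term of the Pfaffian has exactly one factor involving $f_k$. Hence $\pi_\ell\Phi_\lambda$ is obtained by replacing the argument $\omega_\ell$ of $\Phi$ with $\pi_\ell\omega_\ell$. If $\ell\ge2$, the result is $\Phi_\mu$ by Lemma \ref{onerow}(a). If $\ell=1$, then $h=\pi_1\omega_1$ is neutral. When $r$ is even, $h$ is the last argument, and Lemma \ref{pairing}(b) allows us to replace it with $\omega_0$. The result is again $\Phi_\mu$.

There remains the case where $\ell=1$ and $r=2m-1$. Now $\pi_1\Phi_\lambda=\Pf(A)$, where $A$ is the matrix of pairings of $f_1,\dots,f_{r-1},y^{-1}h,\omega_0$. Put $\delta=\eps_2-\eps_0$ and $c=\eps_0(y^{-1}h)$. Parts (a) and (b) of Lemma \ref{pairing} give, for $i<r$,
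\[
A_{r,r+1}=1,\qquad A_{i,r+1}=\eps_1(f_i),\qquad
A_{i,r}=\lan yf_i,h\ran-\eps_0(f_i)+c\,\eps_1(f_i)=\delta(f_i)+c\,\eps_1(f_i).
\]
Use the entry $A_{r,r+1}=1$ to clear the rest of the last two rows and columns. This leaves the Pfaffian of size $r-1$ with entries
\begin{align*}
A_{ij}-A_{i,r}A_{j,r+1}+A_{i,r+1}A_{j,r}
&=\lan f_i,f_j\ran-\delta(f_i)\eps_1(f_j)+\eps_1(f_i)\delta(f_j)\\
&=\lan y^2f_i,y^2f_j\ran,
\end{align*}
where the last equality is Lemma \ref{pairing}(a) applied twice. Since $y^2f_i=y^{i-(2m-2)}\omega_{\lambda_i}$, this Pfaffian is $\Phi_\mu$.
\end{proof}

\subsection{Main theorem}

Let $\lambda\in\SP(n)$, with $m$ and $\lambda_{2m}$ as above. Following \cite{HIMN}, define $\gamma^{ij}_{ab}\in\ZZ[\beta]$ for $1\le i<j\le2m$ by the expansion
\begin{equation}\label{gamma}
(1+\beta\bar s)^{2m-i-1}(1+\beta\bar t)^{2m-j}\,\frac{1-\bar s/\bar t}{1-s/\bar t}
=\sum_{a\ge0,\ a+b\ge0}\gamma^{ij}_{ab}\,s^at^b .
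\end{equation}

\begin{thm}[{\cite[Theorem 3.7]{HIMN}}]\label{main}
In $\CK^*(\OG(E))$, with $2$ inverted, we have
\[
[X_\lambda]=\Pf\Bigg(\sum_{a\ge0,\ a+b\ge0}\gamma^{ij}_{ab}\,
\scP^{(\lambda_i)}_{\lambda_i+a}\,\scP^{(\lambda_j)}_{\lambda_j+b}\Bigg)_{1\le i<j\le2m}.
\]
\end{thm}
\begin{proof}
We have $1+\beta\bar t=1/y(t)$ and $(\bar t-\bar s)/(\bar t-s)=\kappa(s,t)/y(s)$. So the left side of \eqref{gamma} is $y(s)^{i-2m}y(t)^{j-2m}\kappa(s,t)$. Since $\Res(t^a\omega_\ell)=\scP^{(\ell)}_{\ell+a}$, comparison with \eqref{Phi} shows that the Pfaffian in the statement is the pullback of $\Phi_\lambda$ along the section $\OG(E)\to Z$. It is thus enough to prove that $[\Omega_\lambda]=\Phi_\lambda$.

By Lemmas \ref{georec} and \ref{pfrec}, the differences $[\Omega_\lambda]-\Phi_\lambda$ satisfy \eqref{rec}. By Lemma \ref{unique}, we need only show that they vanish on $Z^\circ$. If $\lambda$ is empty, both terms are $1$. Otherwise $\Omega_\lambda$ does not meet $Z^\circ$, so $[\Omega_\lambda]$ restricts to zero. Moreover $U^\vee\cong F^1$ on $Z^\circ$, so there
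\[
\omega_{\lambda_1}=\frac{e(F^1/F^{\lambda_1})}{(2+\beta t)\,y}
\]
is a power series. The first row of the Pfaffian therefore vanishes, and $\Phi_\lambda$ restricts to zero as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And}
D.~Anderson, $K$-theoretic Chern class formulas for vexillary degeneracy loci, \emph{Adv. Math.} 350 (2019), 440--485.

\bibitem{BIIY}
K.~Brahma, T.~Ikeda, S.~Iwao and Y.~Yang, Neutral-fermion constructions of factorial $gp$- and $gq$-functions, arXiv:2603.20865.

\bibitem{BK}
M.~Brion and S.~Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Progress in Mathematics 231, Birkh\"auser, 2005.

\bibitem{CPZ}
B.~Calm\`es, V.~Petrov and K.~Zainoulline, Invariants, torsion indices and oriented cohomology of complete flags, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013), 405--448.

\bibitem{DL}
S.~Dai and M.~Levine, Connective algebraic $K$-theory, \emph{J. K-Theory} 13 (2014), 9--56.

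\bibitem{Dem}
M.~Demazure, D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 7 (1974), 53--88.

\bibitem{Hud}
T.~Hudson, A Thom--Porteous formula for connective $K$-theory using algebraic cobordism, arXiv:1310.0895.

\bibitem{HIMN}
T.~Hudson, T.~Ikeda, T.~Matsumura and H.~Naruse, Pfaffian formula for $K$-theory of odd orthogonal Grassmannians, arXiv:1602.04448.

\bibitem{HIMN2}
T.~Hudson, T.~Ikeda, T.~Matsumura and H.~Naruse, Degeneracy loci classes in $K$-theory --- determinantal and Pfaffian formula, \emph{Adv. Math.} 320 (2017), 115--156.

\bibitem{IM}
T.~Ikeda and T.~Matsumura, Pfaffian sum formula for the symplectic Grassmannians, arXiv:1401.3073.

\bibitem{IN}
T.~Ikeda and H.~Naruse, $K$-theoretic analogues of factorial Schur $P$- and $Q$-functions, \emph{Adv. Math.} 243 (2013), 22--66.

\bibitem{Kaz}
M.~Kazarian, On Lagrange and symmetric degeneracy loci, preprint, 2000.

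\bibitem{KK}
B.~Kostant and S.~Kumar, $T$-equivariant $K$-theory of generalized flag varieties, \emph{J. Differential Geom.} 32 (1990), 549--603.

\bibitem{LM}
M.~Levine and F.~Morel, \emph{Algebraic Cobordism}, Springer, 2007.

\bibitem{NN}
M.~Nakagawa and H.~Naruse, The universal factorial Hall--Littlewood $P$- and $Q$-functions, arXiv:1705.04791.

\end{thebibliography}
\end{document}
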